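\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\ASM}{\mathbf{ASM}}
\newcommand{\Dyck}{\mathbf{Dyck}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}

\title[Staircases, catalan congruences, and TL algebra bases]{Staircases, catalan congruences, \\ and Temperley--Lieb bases: \\ a short proof of a theorem of Hivert, Pilaud and Schwob}
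\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A catalan congruence is a congruence of the lattice of alternating sign matrices with quotient the Stanley lattice.
F.~Hivert, V.~Pilaud and L.~Schwob proved that the maxima of its classes are covexillary permutations, that their minimal permutations are exactly the $321$-avoiding ones, and that one permutation per class always gives a basis of the Temperley--Lieb algebra with parameter~$2$.
We give a short and self-contained proof.
We show that each class is obtained by prescribing the height function along one monotone lattice path, which depends on the class.
The three statements then follow from three explicit formulas.
Finally, we observe that the argument for bases works for every value of the parameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

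The Catalan number~$C_n$ occurs twice in the study of quasisymmetric polynomials in $n$~variables.
It is the dimension of the Temperley--Lieb algebra~$\TL_n(2)$, which has these polynomials as invariants~\cite{Hiv}, and it is the codimension of the ideal generated by those without constant term~\cite{ABB}.
While connecting these two facts, N.~Bergeron and L.~Gagnon~\cite{BG} grouped permutations according to the positions and values of their weak excedances.
They showed that each group is a Bruhat interval, going from a $321$-avoiding permutation up to one of the permutations studied in~\cite{Zin,GW}, and that one permutation per group always gives a basis of~$\TL_n(2)$.

F.~Hivert, V.~Pilaud and L.~Schwob~\cite{HPS} placed these results in the lattice~$\ASM_n$ of alternating sign matrices.
They call \defn{catalan congruence} any lattice congruence of~$\ASM_n$ with quotient isomorphic to the Stanley lattice~$\Dyck_n$.
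Their main result reads as follows, where \defn{covexillary} means avoiding the pattern~$3412$.

\begin{theorem}[{\cite[Thm.~1.2]{HPS}}]
\label{thm:main}
Let~$\equiv$ be a catalan congruence of~$\ASM_n$.
\begin{enumerate}
\item[(i)] The maximum of each class is the matrix of a covexillary permutation.
\item[(ii)] Each class has a least permutation, and a permutation is the least one of its class if and only if it avoids~$321$.
\item[(iii)] Picking one permutation arbitrarily in each class produces a basis of~$\TL_n(2)$.
\end{enumerate}
\end{theorem}

The only proof we know of is that of~\cite{HPS}.
It first describes a catalan congruence by a surface in a tetrahedron, called a wall.
For~(i), it encodes walls by depth triangles, and uses a lattice structure on these triangles to solve an extension problem.
For~(ii) and~(iii), it studies how a wall meets a second family of surfaces, the nappes, in order to decide which transpositions inside a $321$ pattern preserve the class.
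Part~(iii) then requires an induction following one coefficient through the straightening of a permutation.

We keep the first step, which we prove again in Lemma~\ref{lem:wall}, and replace the others by the following description of a single class.
We identify alternating sign matrices with their height functions on the grid~$\{0,\dots,n\}^2$, and we call \defn{staircase} a monotone lattice path from~$(0,0)$ to~$(n,n)$.

\begin{theorem}
\label{thm:staircase}
For each class~$X$ of a catalan congruence of~$\ASM_n$, there are a staircase~$\pi$ and a Dyck path~$D$ such that~$X = \set{H \in \ASM_n}{H \circ \pi = D}$.
\end{theorem}

For the excedance congruence, this is the definition given in~\cite[Sect.~3.3]{HPS}, with~$\pi$ a zigzag along the diagonal.
The new point is that it holds for all catalan congruences once $\pi$ is allowed to depend on~$X$.
After proving it in Section~\ref{sec:congruences}, we no longer need walls.
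From~$\pi$ and~$D$, we write down the maximum of~$X$ (Section~\ref{sec:maxima}), its least permutation (Section~\ref{sec:minima}), and a linear form on~$\TL_n(2)$ which equals~$1$ on the permutations of~$X$ and vanishes on those of any class~$Y \not\ge X$ (Section~\ref{sec:TL}).
Besides the usual descriptions of~$\ASM_n$ and~$\TL_n(2)$, we only use that $C_n$ is the number of Dyck paths, the number of $321$-avoiding permutations~\cite{SS}, and the dimension of~$\TL_n(2)$~\cite{GHJ}.

Several ingredients come from earlier work.
The rank argument in Lemma~\ref{lem:wall} is that of~\cite[Sect.~4.2]{HPS}.
The formula for the maximum is the classical extension of Lipschitz functions~\cite{McS}, familiar for height functions since~\cite{Thu}.
We recognize covexillary permutations by a form of W.~Fulton's essential set criterion~\cite{Ful}, as does~\cite[Sect.~5.2]{HPS}.
The least permutation is built as in~\cite{BG} for excedance classes, and the count concluding~(ii) appears in both~\cite{BG} and~\cite{HPS}.
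Our linear forms are, up to sign, the coefficients of products of two complementary minors, which B.~Rhoades and M.~Skandera~\cite[Sect.~4]{RS} related to~$\TL_n(2)$ and showed to span a space of dimension~$C_n$.

Finally, Section~\ref{sec:complements} contains two complements which are not needed for Theorem~\ref{thm:main}.
We recover the result of~\cite{HPS} that all covexillary permutations occur in~(i), and we extend~(iii) to all parameters.

\section{Two lattices of height functions}
\label{sec:lattices}

We assume that~$n \ge 2$, the case~$n = 1$ being trivial, and we write~$[i] := \{1,\dots,i\}$.
An integer function on the vertices of a graph has \defn{unit steps} if it changes by exactly~$1$ along each edge.

\begin{lemma}
\label{lem:minmax}
If finitely many functions have unit steps and agree modulo~$2$, then their minimum and their maximum have unit steps.
\end{lemma}

\begin{proof}
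Along an edge, both change by at most~$1$ and both change parity.
\end{proof}

\subsection{Dyck paths and cells}
\label{subsec:Dyck}

We view a \defn{Dyck path} as a function~$D : \{0,\dots,2n\} \to \N$ with unit steps and~$D(0) = D(2n) = 0$.
Thus $D(t)$ has the parity of~$t$ and~$D(t) \le \min(t,2n-t)$.
Under pointwise minimum and maximum, Dyck paths form the \defn{Stanley lattice}~$\Dyck_n$.

A \defn{cell} of \defn{height}~$h$ is a pair of integers~$(t,h)$ with $t+h$ odd and~$0 < h < \min(t,2n-t)$.
Two cells are \defn{adjacent} if they differ by~$(\pm1,\pm1)$.
The cells form a triangle with $n-1$ rows, and each cell lies on a path of adjacent cells of heights~$1, 2, \dots, n-1$.

A Dyck path~$D$ \defn{passes above} the cell~$(t,h)$ if~$D(t) > h$.
It then also passes above the adjacent cells of height~$h-1$.
The path~$s \mapsto s \bmod 2$ passes above no cell.
The lowest path passing above~$(t,h)$ is~$s \mapsto \max(s \bmod 2, \, h+1-|s-t|)$, whose unique highest point is~$(t,h+1)$.
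Hence a cell is determined by the set of paths passing above it.

\subsection{Alternating sign matrices and staircases}
\label{subsec:ASM}

We draw the \defn{grid}~$G := \{0,\dots,n\}^2$ like a matrix, so that $(1,0)$ points south and $(0,1)$ points east.
We denote by~$\|x-y\|$ the $\ell^1$-distance, and points at distance~$1$ are \defn{adjacent}.
A \defn{height function} is a function~$H : G \to \Z$ with unit steps such that~$H(i,j) = |i-j|$ on the boundary of~$G$.
Then $H(i,j)$ has the parity of~$i+j$, and
\begin{equation}
\label{eq:bounds}
|i-j| \le H(i,j) \le \min(i+j, \, 2n-i-j) \le n,
\end{equation}
where the first two inequalities are equalities on the boundary.
Height functions correspond bijectively to \defn{alternating sign matrices}~$A$ of order~$n$ through
\begin{equation}
\label{eq:ASM}
2A_{i,j} = H(i-1,j) + H(i,j-1) - H(i-1,j-1) - H(i,j),
\end{equation}
see~\cite{Pro}.
The lattice~$\ASM_n$ is the set of height functions under pointwise minimum and maximum.

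An alternating sign matrix with no~$-1$ is the matrix of a permutation~$\sigma \in \Ss_n$, with ones at the positions~$(i,\sigma(i))$.
We identify~$\sigma$ with its height function, which is the size of a symmetric difference:
\[
H_\sigma(i,j) = \big| \sigma([i]) \symdif [j] \big|.
\]
The order induced on~$\Ss_n$ is the Bruhat order~\cite{LS}.
Note that~$H_\id(i,j) = |i-j|$, and that
\begin{equation}
\label{eq:steps}
\begin{aligned}
H_\sigma(i,j) > H_\sigma(i-1,j) & \iff \sigma(i) > j, \\
H_\sigma(i,j) > H_\sigma(i,j-1) & \iff \sigma^{-1}(j) > i.
\end{aligned}
\end{equation}

\begin{definition}
A \defn{staircase} is a path~$\pi : \{0,\dots,2n\} \to G$ from~$(0,0)$ to~$(n,n)$ made of south and east steps.
\end{definition}

By~\eqref{eq:bounds}, reading a height function~$H$ along a staircase~$\pi$ gives a Dyck path~$H \circ \pi$.

\section{Classes of catalan congruences}
\label{sec:congruences}

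By definition, the classes of a catalan congruence are the fibers of a surjective lattice morphism~$\phi : \ASM_n \to \Dyck_n$.
They do not change if we compose~$\phi$ with the left-right reflection of Dyck paths.

\subsection{Walls}

We first show that a single entry of~$H$ decides whether~$\phi(H)$ passes above a given cell.
The map~$p$ below encodes the wall of~\cite[Sect.~4.2]{HPS}.

\begin{lemma}
\label{lem:wall}
Possibly after composing~$\phi$ with the reflection, there is a map~$p$ from cells to~$G$ which preserves adjacency, with $p(2,1) = (1,1)$ and~$p(2n-2,1) = (n-1,n-1)$, such that
\begin{equation}
\label{eq:wall}
\phi(H)(t) > h \iff H\big(p(t,h)\big) > h
\end{equation}
for all cells~$(t,h)$ and all~$H \in \ASM_n$.
\end{lemma}

\begin{proof}
For a cell~$c$, let~$F_c$ be the upper set of all~$H$ such that $\phi(H)$ passes above~$c$.
As $\phi$ is surjective, the sets~$F_c$ are nonempty, proper and pairwise distinct.
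As $\phi$ is a lattice morphism, $F_c$ has a minimum~$L_c$ and its complement has a maximum~$U_c$.
Since~$L_c \not\le U_c$, there is a point~$p(c)$, necessarily interior, where $L_c$ exceeds~$U_c$.
Let~$k_c := L_c(p(c)) - 1$.
By parity, we have~$U_c(p(c)) < k_c < L_c(p(c))$.
Therefore
\[
F_c = \set{H}{H(p(c)) > k_c}
\qquad\text{and}\qquad
0 \le H_\id(p(c)) < k_c < n.
\]

Let~$b$ be a cell adjacent to~$c$ and lower than~$c$, so that~$F_c \subseteq F_b$.
The function
\[
K(x) := \max\big( H_\id(x), \; k_c + 1 - \|x-p(c)\| \big)
\]
has unit steps by Lemma~\ref{lem:minmax} and lies between~$H_\id$ and~$L_c$, so it is a height function.
It belongs to~$F_c$, hence to~$F_b$.
Thus~$K(p(b)) > k_b > H_\id(p(b))$, which gives
\begin{equation}
\label{eq:Lipschitz}
\|p(b)-p(c)\| \le k_c - k_b.
\end{equation}
Since~$F_b \ne F_c$, this forces~$k_b < k_c$.
Along a path of cells of heights~$1,\dots,n-1$, the numbers~$k_c \in [n-1]$ thus increase strictly.
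Hence $k_c$ is the height of~$c$, which proves~\eqref{eq:wall}.
Moreover, $p(b) \ne p(c)$ as $L_b(p(b))$ and~$L_c(p(c))$ have opposite parities.
So $p(b)$ and~$p(c)$ are adjacent by~\eqref{eq:Lipschitz}.

Finally, consider the $n-1$ cells~$(2m,1)$ for~$m \in [n-1]$.
Their images are interior points where~$H_\id < 1$, and are distinct since the sets~$F_c$ are.
They are thus the points~$(1,1), \dots, (n-1,n-1)$ in some order.
Two consecutive ones are at distance at most~$2$, because $(2m,1)$ and~$(2m+2,1)$ are both adjacent to~$(2m+1,2)$.
The order is therefore increasing or decreasing, and the reflection exchanges these two cases.
\end{proof}

\subsection{Staircases}

To find the staircase of the class~$\phi^{-1}(D)$, we shift~$D$ by one unit to the right, push it back inside the triangle of cells, and apply~$p$.

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
Take~$\phi$ and~$p$ as in Lemma~\ref{lem:wall}, and write~$X = \phi^{-1}(D)$.
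For~$2 \le t \le 2n-2$, the lowest and highest cells of abscissa~$t$ have heights~$\ell_t := 1 + (t \bmod 2)$ and~$u_t := \min(t,2n-t)-1$.
Define
\[
h_t := \min\big( u_t, \, \max(\ell_t, D(t-1)) \big)
\qquad\text{and}\qquad
\pi(t) := p(t,h_t).
\]
By Lemma~\ref{lem:minmax}, the pairs~$(t,h_t)$ form a path of adjacent cells from~$(2,1)$ to~$(2n-2,1)$.
Hence $\pi$ walks from~$(1,1)$ to~$(n-1,n-1)$ in $2n-4$ steps, which must all go south or east.
Add two steps at each end to make it a staircase.

For a Dyck path~$E$, let~$S(E) := \set{2 \le t \le 2n-2}{E(t) > h_t}$.
We claim that $S(E) = S(D)$ only if~$E = D$.
Indeed, if $E$ first differs from~$D$ at time~$t$, then~$\{D(t),E(t)\} = \{h-1,h+1\}$ with~$h = D(t-1)$.
So $(t,h)$ is a cell, $h_t = h$, and $t$ belongs to exactly one of~$S(D)$ and~$S(E)$.

By~\eqref{eq:wall}, we have~$S(\phi(H)) = S(H \circ \pi)$ for all~$H \in \ASM_n$.
The claim thus shows that $\phi(H) = D$ if and only if~$H \circ \pi = D$.
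\end{proof}

\begin{example}
\label{exm:staircase}
For~$n = 4$, there is a catalan congruence where $p(t,h)$ is the point~$(i,j)$ with $i+j = t$ and~$j-i = h-1$ (see Section~\ref{subsec:converse}).
Its staircases all visit $(1,1)$, $(1,2)$, $(2,3)$ and~$(3,3)$.
At time~$4$, they visit~$(2,2)$ if~$D(3) = 1$, and~$(1,3)$ if~$D(3) = 3$.
\end{example}

In the next two sections, we fix a class~$X = \set{H \in \ASM_n}{H \circ \pi = D}$.

\section{The maximum of a class}
\label{sec:maxima}

The maximum of~$X$ rises as fast as possible away from the staircase.

\begin{lemma}
\label{lem:maximum}
The maximum of~$X$ is the function
\[
M(x) := \min_{0 \le t \le 2n} \big( D(t) + \|x-\pi(t)\| \big).
\]
\end{lemma}

\begin{proof}
It has unit steps by Lemma~\ref{lem:minmax}.
Any~$H \in X$ has unit steps, so~$H \le M$.
Equality holds on~$\pi$, and also on the boundary of~$G$ (take~$t = 0$ or~$t = 2n$).
Hence~$M \in X$.
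\end{proof}

\begin{lemma}
\label{lem:obstruction}
There are no points~$x,y \in G$, with $x$ strictly north and strictly east of~$y$, such that $M$ increases from~$x$ to its south and west neighbors, and from~$y$ to its north and east neighbors.
\end{lemma}

\begin{proof}
Choose~$t$ with~$M(x) = D(t) + \|x-\pi(t)\|$.
Any step from~$x$ towards~$\pi(t)$ decreases~$M$, so $\pi(t)$ is weakly northeast of~$x$.
Likewise, some point of~$\pi$ is weakly southwest of~$y$.
But no point of a staircase is strictly north and strictly east of another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Suppose that the matrix of~$M$ has a~$-1$ in position~$(i,j)$.
By~\eqref{eq:ASM}, $M$ is smaller at $x = (i-1,j)$ and~$y = (i,j-1)$ than at $(i-1,j-1)$ and~$(i,j)$.
This contradicts Lemma~\ref{lem:obstruction}.
Hence~$M = H_\sigma$ for a permutation~$\sigma$.

Suppose now that $a < b < c < d$ and~$\sigma(c) < \sigma(d) < \sigma(a) < \sigma(b)$.
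By~\eqref{eq:steps}, the points $x = (b-1,\sigma(a))$ and~$y = (c,\sigma(d)-1)$ again contradict Lemma~\ref{lem:obstruction}.
\end{proof}

\section{The least permutation of a class}
\label{sec:minima}

We now attach to~$X$ two sets which play the role of the excedance positions and values of~\cite{BG}.

\begin{definition}
\label{def:IJ}
Let~$I = I_X$ be the set of~$i \in [n]$ such that $D$ goes up during the $i$th south step of~$\pi$.
Let~$J = J_X$ be the set of~$j \in [n]$ such that $D$ goes down during the $j$th east step of~$\pi$.
\end{definition}

\begin{lemma}
\label{lem:IJ}
Every permutation~$\sigma \in X$ satisfies~$\sigma(I) = J$.
\end{lemma}

\begin{proof}
By~\eqref{eq:steps}, each of the conditions $i \in I$ and~$\sigma(i) \in J$ says that the $i$th south step of~$\pi$ comes before its $\sigma(i)$th east step.
\end{proof}

As $X$ contains a permutation by Theorem~\ref{thm:main}\,(i), we get~$|I| = |J|$.
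Let~$\mu_X$ be the permutation which maps $I$ increasingly onto~$J$, and $[n] \ssm I$ increasingly onto~$[n] \ssm J$.

\begin{proposition}
\label{prop:minimum}
We have~$\mu_X \le \sigma$ for all~$\sigma \in \Ss_n$ with~$\sigma(I) = J$.
Moreover,~$\mu_X \in X$.
\end{proposition}

\begin{proof}
Define
\[
\alpha(i,j) := \big|[i] \cap I\big| - \big|[j] \cap J\big|
\qquad\text{and}\qquad
\beta(i,j) := \big|[j] \ssm J\big| - \big|[i] \ssm I\big|.
\]
If~$\sigma(I) = J$, counting separately inside and outside~$J$ gives
\[
H_\sigma(i,j) = \big| \sigma([i] \cap I) \symdif ([j] \cap J) \big| + \big| \sigma([i] \ssm I) \symdif ([j] \ssm J) \big| \ge |\alpha(i,j)| + |\beta(i,j)|.
\]
For~$\sigma = \mu_X$, each symmetric difference compares two initial segments of~$J$ or of~$[n] \ssm J$, so equality holds.
This proves the first assertion.

Adding up the steps of~$D$ gives~$D = (\alpha+\beta) \circ \pi$.
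For a permutation~$\sigma \in X$, Lemma~\ref{lem:IJ} and the above then yield
\[
D = (\alpha+\beta) \circ \pi \le H_{\mu_X} \circ \pi \le H_\sigma \circ \pi = D.
\]
Hence~$\mu_X \in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
By Lemma~\ref{lem:IJ} and Proposition~\ref{prop:minimum}, $\mu_X$ is the least permutation of~$X$.
It avoids~$321$, being a union of two increasing subsequences.
The $C_n$ classes thus provide $C_n$ distinct $321$-avoiding permutations, that is, all of them.
\end{proof}

In particular, the permutations of~$X$ form the Bruhat interval from~$\mu_X$ to~$M$.

\begin{example}
In Example~\ref{exm:staircase}, take~$D = (0,1,2,3,2,3,2,1,0)$.
Then $I = \{1,2\}$ and~$J = \{3,4\}$.
The permutations of~$X$ are $\mu_X = 3412$ and the covexillary permutation~$3421$.
\end{example}

\section{Temperley--Lieb bases}
\label{sec:TL}

\subsection{Linear forms}

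The \defn{Temperley--Lieb algebra}~$\TL_n(\xi)$ has generators~$e_1,\dots,e_{n-1}$ over~$\C$, with $e_i^2 = \xi e_i$, $e_ie_je_i = e_i$ for~$|i-j| = 1$, and $e_ie_j = e_je_i$ for~$|i-j| > 1$.
We use two classical facts, see~\cite[Chap.~2]{GHJ}.
First, this algebra has dimension~$C_n$.
Second, sending the simple transposition~$s_i$ to~$1-e_i$ identifies~$\TL_n(2)$ with the quotient of~$\C\Ss_n$ by the two-sided ideal generated by the elements
\[
a_B := \sum_{\rho \in \Ss_B} \sgn(\rho) \, \rho
\qquad\text{for } B \subseteq [n] \text{ with } |B| = 3,
\]
where $\Ss_B$ is the subgroup of permutations fixing~$[n] \ssm B$ pointwise.

\begin{lemma}
\label{lem:form}
For any~$I,J \subseteq [n]$, there is a linear form~$f_{I,J}$ on~$\TL_n(2)$ whose value on a permutation~$\sigma$ is~$1$ if~$\sigma(I) = J$, and~$0$ otherwise.
\end{lemma}

\begin{proof}
This rule defines a linear form on~$\C\Ss_n$, and we must check that it vanishes on~$\sigma a_B \tau$ for all~$\sigma,\tau \in \Ss_n$.
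Two of the three elements of~$B$ are both inside or both outside~$\tau(I)$.
Their transposition~$\theta$ preserves~$\tau(I)$, so the terms indexed by~$\rho$ and~$\rho\theta$ cancel.
\end{proof}

\subsection{Triangularity}

It remains to evaluate these forms on the chosen permutations.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
For each class~$X$, let~$\sigma_X \in X$ be the chosen permutation and let~$f_X := f_{I_X,J_X}$.
Lemma~\ref{lem:IJ} gives~$f_X(\sigma_X) = 1$.
If~$f_X(\sigma_Y) \ne 0$, then Proposition~\ref{prop:minimum} gives~$\sigma_Y \ge \mu_X \in X$, so that $Y \ge X$ in the quotient lattice.
The matrix~$\big( f_X(\sigma_Y) \big)_{X,Y}$ is thus unitriangular for any linear extension of this lattice.
Hence the $C_n$ elements~$\sigma_X$ are linearly independent in~$\TL_n(2)$, and form a basis.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two complements}
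\label{sec:complements}

\subsection{All covexillary permutations}
\label{subsec:converse}

Staircases also give a direct proof of the converse of Theorem~\ref{thm:main}\,(i).

\begin{proposition}[{\cite[Sect.~5.2]{HPS}}]
Every covexillary permutation~$\sigma$ is the maximum of its class for some catalan congruence.
\end{proposition}

\begin{proof}
Call \defn{pit} an interior point of~$G$ where $H_\sigma$ is smaller than at its four neighbors.
If $(i,j)$ and~$(k,\ell)$ were pits with $i < k$ and~$j > \ell$, then~\eqref{eq:steps} would give
\[
\sigma^{-1}(j) < i+1 \le k < \sigma^{-1}(\ell+1)
\qquad\text{and}\qquad
\sigma(k) < \ell+1 \le j < \sigma(i+1).
\]
Each chain forces the weak inequality of the other to be strict, so $\sigma$ would contain~$3412$.
Hence some staircase~$\pi$ contains all pits.

For a cell~$(t,h)$, let~$p(t,h)$ be the point closest to~$\pi(t)$ among the points~$(i,j)$ with $i+j = t$ and~$|j-i| \le h-1$.
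Lemma~\ref{lem:minmax}, applied to the coordinate~$j-i$, shows that $p$ preserves adjacency.
For~$H \in \ASM_n$, the set of cells with~$H(p(t,h)) > h$ is therefore closed under moving to a lower adjacent cell.
It is thus the set of cells below a unique Dyck path~$\phi(H)$.
The map~$\phi$ respects minima and maxima, and it sends the height function~$(i,j) \mapsto \max(|i-j|, D(i+j))$ to~$D$.
So its fibers form a catalan congruence.

Let~$H > H_\sigma$ in~$\ASM_n$.
Among the points where $H$ exceeds~$H_\sigma$, choose~$x$ minimizing~$H_\sigma(x)$.
Then $x$ is a pit, since $H$ would also exceed~$H_\sigma$ at a lower neighbor.
Write $x = \pi(t)$ and~$h := H_\sigma(x)+1 < H(x)$.
By~\eqref{eq:bounds}, $(t,h)$ is a cell and~$p(t,h) = x$.
Hence~$\phi(H) \ne \phi(H_\sigma)$.
\end{proof}

The construction of~$\phi$ in this proof applies to any staircase.
The one following the north and east sides of~$G$ gives Example~\ref{exm:staircase}.

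\subsection{Other parameters}

Let~$q \in \C \ssm \{0\}$.
The elements~$T_i := q - e_i$ of~$\TL_n(q+q^{-1})$ satisfy the braid relations, so we can set~$T_\sigma := T_{i_1} \cdots T_{i_r}$ for any reduced word~$\sigma = s_{i_1} \cdots s_{i_r}$.
In the classical representation of this algebra on~$(\C^2)^{\otimes n}$, see~\cite{Jim}, with basis vectors~$v_S$ indexed by the subsets~$S \subseteq [n]$, we have
\[
T_i \, v_S =
\begin{cases}
q \, v_S & \text{if } s_i(S) = S, \\
v_{s_i(S)} & \text{if } i \in S \text{ and } i+1 \notin S, \\
v_{s_i(S)} + (q-q^{-1}) \, v_S & \text{if } i \notin S \text{ and } i+1 \in S.
\end{cases}
\]

\begin{proposition}
For any catalan congruence and any choice of a permutation~$\sigma_X$ in each class~$X$, the elements~$T_{\sigma_X}$ form a basis of~$\TL_n(q+q^{-1})$.
\end{proposition}

\begin{proof}
With $I = I_X$ and~$J = J_X$, let~$f_X(z)$ be the coefficient of~$v_J$ in~$z \, v_I$.
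If~$f_X(T_\sigma) \ne 0$, then the product~$\tau$ of some subword of a reduced word of~$\sigma$ maps~$I$ to~$J$.
The subword property of the Bruhat order and Proposition~\ref{prop:minimum} give~$\sigma \ge \tau \ge \mu_X$.

Now let~$\sigma \in X$, and apply the factors of~$T_\sigma$ to~$v_I$ one at a time.
The first use of the third rule would require an inversion $a < b$, $\sigma(a) > \sigma(b)$, with $a \notin I$ and~$b \in I$.
By the proof of Lemma~\ref{lem:IJ}, the $b$th south step of~$\pi$ would precede its $\sigma(b)$th east step.
Then the $a$th south step would precede the $\sigma(a)$th east step, contradicting~$a \notin I$.
So only the first two rules are used, and $f_X(T_\sigma)$ is a power of~$q$.
The matrix~$\big( f_X(T_{\sigma_Y}) \big)_{X,Y}$ is thus triangular with nonzero diagonal, and we conclude as in Section~\ref{sec:TL}.
\end{proof}

\begin{thebibliography}{ABB04}

\bibitem[ABB04]{ABB}
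J.-C.~Aval, F.~Bergeron, and N.~Bergeron.
Ideals of quasi-symmetric functions and super-covariant polynomials for~$S_n$.
\emph{Adv. Math.}, 181:353--367, 2004.

\bibitem[BG23]{BG}
N.~Bergeron and L.~Gagnon.
The excedance quotient of the Bruhat order, quasisymmetric varieties and Temperley--Lieb algebras.
arXiv:2302.10814, 2023.

\bibitem[Ful92]{Ful}
W.~Fulton.
Flags, Schubert polynomials, degeneracy loci, and determinantal formulas.
\emph{Duke Math. J.}, 65:381--420, 1992.

\bibitem[GHJ89]{GHJ}
F.~M.~Goodman, P.~de~la~Harpe, and V.~F.~R.~Jones.
\emph{Coxeter graphs and towers of algebras}.
MSRI Publications~14, Springer, 1989.

\bibitem[GW16]{GW}
T.~Gobet and N.~Williams.
Noncrossing partitions and Bruhat order.
\emph{European J. Combin.}, 53:8--34, 2016.

\bibitem[Hiv00]{Hiv}
F.~Hivert.
Hecke algebras, difference operators, and quasi-symmetric functions.
\emph{Adv. Math.}, 155:181--238, 2000.

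\bibitem[HPS25]{HPS}
F.~Hivert, V.~Pilaud, and L.~Schwob.
Heaps of rhombic dodecahedra, catalan congruences on alternating sign matrices, and bases of the Temperley--Lieb algebra.
arXiv:2511.06968, 2025.

\bibitem[Jim86]{Jim}
M.~Jimbo.
A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation.
\emph{Lett. Math. Phys.}, 11:247--252, 1986.

\bibitem[LS96]{LS}
A.~Lascoux and M.-P.~Sch\"utzenberger.
Treillis et bases des groupes de Coxeter.
\emph{Electron. J. Combin.}, 3(2):R27, 1996.

\bibitem[McS34]{McS}
E.~J.~McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem[Pro01]{Pro}
J.~Propp.
The many faces of alternating-sign matrices.
\emph{Discrete Math. Theor. Comput. Sci. Proc.}, AA:43--58, 2001.

\bibitem[RS05]{RS}
B.~Rhoades and M.~Skandera.
Temperley--Lieb immanants.
\emph{Ann. Comb.}, 9:451--494, 2005.

\bibitem[SS85]{SS}
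R.~Simion and F.~W.~Schmidt.
Restricted permutations.
\emph{European J. Combin.}, 6:383--406, 1985.

\bibitem[Thu90]{Thu}
W.~P.~Thurston.
Conway's tiling groups.
\emph{Amer. Math. Monthly}, 97:757--773, 1990.

\bibitem[Zin02]{Zin}
M.~G.~Zinno.
A Temperley--Lieb basis coming from the braid group.
\emph{J. Knot Theory Ramifications}, 11:575--599, 2002.

\end{thebibliography}

\end{document}
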